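\documentclass[reqno,a4paper,12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\T{\mathbb{T}}
\newcommand\E{\mathbb{E}}
\newcommand\1{\mathbf{1}}
\newcommand\al{\alpha}
\newcommand\be{\beta}
\newcommand\gam{\gamma}
\newcommand\del{\delta}
\newcommand\eps{\varepsilon}
\newcommand\lam{\lambda}
\newcommand\Lam{\Lambda}
\newcommand\Om{\Omega}
\newcommand{\mes}{\operatorname{mes}}
\newcommand{\supp}{\operatorname{supp}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\title[Functions tiling with several progressions or lattices]{Functions tiling simultaneously with several arithmetic progressions or lattices}
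\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Etkind and Lev found the least measure of the support of a function that tiles $\R$ with two arithmetic progressions. We solve this problem for any finite number of pairwise incommensurable progressions. Among integrable functions with nonzero integral, the least measure is the sum of the \emph{two largest} periods, however many progressions there are, and it is attained by a nonnegative function. The construction works for lattices in $\R^d$ whose pairwise sums are dense, and shows that such lattices have a common measurable fundamental domain if their volumes are equal. We also find the infimum of the measure for every choice of complex tiling levels, and give a bound for arbitrary lattices which is asymptotically sharp when $d\ge2$.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
Let $\Lam_1,\dots,\Lam_N$, $N\ge2$, be full-rank lattices in $\R^d$, numbered so that their volumes satisfy $\al_1\ge\al_2\ge\dots\ge\al_N$. A measurable function $f$ \emph{tiles} with these lattices at the \emph{levels} $p_1,\dots,p_N\in\C$ if
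\begin{equation}\label{tile}
\sum_{\lam\in\Lam_i}f(x-\lam)=p_i\quad\text{a.e.},\qquad 1\le i\le N,
\end{equation}
with absolute convergence a.e. In dimension one, $\Lam_i$ is the arithmetic progression $\al_i\Z$. For integrable $f$ the levels are necessarily $p_i=\al_i^{-1}\int f$.

This paper is about the measure of the set $\supp f=\{x:f(x)\ne0\}$.

\subsection{}
The subject grew out of the Steinhaus tiling problem. Kolountzakis \cite{Kol97} proved that lattices of equal volume have a common measurable fundamental domain if the sum $\Lam_1^*+\dots+\Lam_N^*$ of their duals is direct. For two lattices no such hypothesis is needed \cite{HW01}, and the domain may be taken bounded \cite{GK26,Spy26}. For three lattices a common fundamental domain may fail to exist \cite{Kol97}; the case of three lattices with a discrete sum was recently settled in \cite{LS26}.

A common tiling \emph{function} always exists: one can convolve the indicators of fundamental parallelepipeds. Its support has measure $\al_1+\dots+\al_N$ on the line, and at least of order $N^d$ for lattices of volume about one in $\R^d$. Kolountzakis and Papageorgiou \cite[Question 3]{KP22} asked whether this can be reduced to $o(N^d)$. For the related problem about the diameter of the support see \cite{KW99,KP22}, and the recent paper of Lai \cite{Lai26}, which constructs particular families of lattices for which the diameter is $O(N^{1/d})$.

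The work closest to ours is that of Etkind and Lev \cite{EL23}, who gave a complete solution for $d=1$ and $N=2$. Suppose that $\al_1/\al_2$ is irrational. They showed that any levels can be realized with $\mes(\supp f)\le\al_1+\al_2$, and that this is optimal unless $(p_1,p_2)$ is proportional to a vector of nonnegative integers. In particular, for two incommensurable progressions the convolution is optimal among integrable functions with nonzero integral.

\subsection{}
We address two questions for general $N$ and $d$.
\begin{enumerate}
\item[(i)] Does the convolution remain optimal when $N\ge3$? If not, what is the least measure of the support?
\item[(ii)] Which levels can occur, and how does the answer to (i) depend on them?
\end{enumerate}
We will see that the convolution is far from optimal. For pairwise incommensurable progressions, those after the first two cost nothing at all.

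\section{Results}

\subsection{}
We begin with the real line.

\begin{thm}\label{thmLine}
Let $\al_1>\dots>\al_N>0$, with $\al_i/\al_j$ irrational for all $i\ne j$. There is a bounded, nonnegative function $f$ which tiles $\R$ with every $\al_i\Z$ at a positive level and satisfies
\[
\mes(\supp f)=\al_1+\al_2 .
\]
No integrable function with nonzero integral that tiles with all the $\al_i\Z$ has a support of smaller measure.
\end{thm}

The last assertion already follows from \cite{EL23}; what is new is the existence of $f$. Rational relations among three or more of the periods, or among their reciprocals, are allowed.

We call the lattices \emph{pairwise independent} if $\Lam_i+\Lam_j$ is dense in $\R^d$ for all $i\ne j$, or equivalently if $\Lam_i^*\cap\Lam_j^*=\{0\}$. For $d=1$ this is the hypothesis of Theorem \ref{thmLine}, which is thus a special case of the next result.

\begin{thm}\label{thmMain}
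Let the lattices be pairwise independent. Put $\al=\al_1$, and let $\be$ be the largest volume $\al_i$ for which $\al/\al_i$ is not an integer ($\be=0$ if there is none). Then there is a measurable $f:\R^d\to[0,1]$ satisfying \eqref{tile} with $p_i=\al/\al_i$, such that
\[
\mes(\supp f)\le\al+\be .
\]
If $\be=0$ or $\al/\be$ is irrational, then $\al+\be$ is the least measure of the support among all integrable functions with nonzero integral that tile with the lattices.
\end{thm}

If all the volumes are equal, then $0\le f\le1$, $\int f=\al$ and $\mes(\supp f)\le\al$, so $f$ is an indicator function. The direct sum hypothesis of \cite{Kol97} can therefore be weakened to a condition on pairs.

\begin{cor}\label{corFD}
Finitely many pairwise independent lattices of equal volume have a common measurable fundamental domain, up to sets of measure zero.
\end{cor}

\subsection{}
Next we allow arbitrary levels, so that $f$ need not be integrable.

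\begin{thm}\label{thmLevels}
Let the lattices be pairwise independent, and let $p_1,\dots,p_N\in\C$. For every $\eps>0$ there is a measurable $f$ satisfying \eqref{tile} with $\mes(\supp f)<\al_1+\al_2+\eps$. If $p_1,p_2$ are nonzero and $p_1/p_2$ is not a positive rational number, then every $f$ satisfying \eqref{tile} has $\mes(\supp f)\ge\al_1+\al_2$.
\end{thm}

For two progressions the $\eps$ can be omitted \cite[Theorem 2.1]{EL23}. For three it cannot, as the next result shows for the levels $(1,-1,\frac12)$.

\begin{thm}\label{thmStrict}
Suppose that $p_1,p_2$ are nonzero, that $p_1/p_2$ is not a positive real number, and that some $p_i$ lies outside $\Z p_1+\Z p_2$. Then every $f$ satisfying \eqref{tile} has $\mes(\supp f)>\al_1+\al_2$.
\end{thm}

The infimum can in fact be identified for all levels. For a finite multiset $P$ of complex numbers, possibly empty, let $\del_P$ denote its counting measure.

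\begin{definition}
A \emph{plan} is a finitely supported nonnegative measure $\mu$ on $\C$ with the following property. For each $i$ there are finitely many multisets $P$, each with sum $p_i$, and weights $a_P\ge0$, such that $\sum a_P=\al_i$ and $\sum a_P\del_P\le\mu$.
\end{definition}

\begin{thm}\label{thmPlan}
For pairwise independent lattices and any complex levels, the infimum of $\mes(\supp f)$ over the solutions of \eqref{tile} equals the infimum of $\mu(\C)$ over all plans $\mu$. In particular it depends only on the volumes and the levels.
\end{thm}

\subsection{}
Finally we drop the independence hypothesis.

\begin{thm}\label{thmAll}
Any $N$ lattices in $\R^d$ admit a nonnegative function $f$ of bounded support which tiles with them at positive levels and satisfies $\mes(\supp f)\le\al_1+\dots+\al_N$.

If $d\ge2$ and $N-1$ is prime, there are $N$ lattices of volume one such that every integrable function with nonzero integral that tiles with them has $\mes(\supp f)\ge N-1$.
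\end{thm}

This answers \cite[Question 3]{KP22} for $d\ge2$, with the correct order of growth $N$. It also shows that independence cannot be omitted from Theorem \ref{thmMain}. The same is true on the line:

\begin{prop}\label{propEx}
An integrable function with nonzero integral that tiles with $7\Z$, $5\Z$, $4\Z$ and $3\Z$ has $\mes(\supp f)\ge13>7+5$.
\end{prop}

Some questions remain. We do not know the infimum in Theorem \ref{thmLine} if the support is required to be bounded. We have no closed formula for the infimum in Theorem \ref{thmPlan} in general. For $d=1$, \cite[Question 3]{KP22} is answered here only for pairwise incommensurable progressions.

\subsection{}
The construction has two parts. One chooses a distribution of values, of total mass $\al+\be$, which can be split into groups with sum $p_i$ for every $i$. One then places these values in $\R^d$, which is a matching problem in a measurable hypergraph.

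The first part is akin to the perfect packing of uniformly distributed items into bins, see \cite{CCG00}. For the second we adapt R\"odl's nibble \cite{Rod85}, in the fractional form due to Kahn \cite{Kah96}, and remove the errors in stages, in the spirit of iterative absorption \cite{GKLO23}. No results from these papers are assumed.

Section \ref{secPre} fixes the notation, and Section \ref{secMatch} develops the matching tools. Section \ref{secMain} constructs the function of Theorem \ref{thmMain}. Arbitrary levels are treated in Section \ref{secLevels}, lower bounds in Section \ref{secLower}, and arbitrary lattices in Section \ref{secAll}.

\section{Preliminaries. Notation.}\label{secPre}

All sets and functions are taken to be Borel. Let $T_i=\R^d/\Lam_i$, with Lebesgue measure of total mass $\al_i$, and let $\pi_i:\R^d\to T_i$ be the projection. The elements of the disjoint union $V=T_1\sqcup\dots\sqcup T_N$ are called \emph{vertices}. Thus a vertex is a coset of one of the lattices, and each point of $\R^d$ lies on $N$ vertices. We write
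\[
\pi f(v)=\sum_{x\in v}f(x),\qquad \deg_\Om=\pi\1_\Om .
\]
Condition \eqref{tile} says that $\pi f=p_i$ a.e.\ on $T_i$. For integrable $f$ we have $\int_{T_i}\pi f=\int f$. In particular, a set of finite measure meets almost every vertex in finitely many points.

The group $\Gamma=\Lam_1+\dots+\Lam_N$ is countable, so any null set is contained in a $\Gamma$-invariant null set.

Given $\Om\subset\R^d$, join each $x\in\Om$ to the $N$ vertices on which it lies. The connected components of the resulting graph on $\Om\sqcup V$ are called the \emph{components} of $\Om$. Each lies within one coset of $\Gamma$, and a vertex that misses $\Om$ is a component by itself.

The \emph{base point} of a finite component is its lexicographically least point. For a lone vertex we use instead its representative in a fixed fundamental parallelepiped. The \emph{shape} of a finite component that contains points is its set of points, translated so that the base point is $0$. A shape $Z$ is a finite subset of $\Gamma$, so there are countably many. If $X_Z$ is the set of base points of the components of shape $Z$, then these components occupy measure $|Z|\mes X_Z$ in $\Om$, and measure $|\pi_i(Z)|\mes X_Z$ in $T_i$.

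\begin{lem}\label{lemFinite}
Let $\mes\Om<\infty$ and $\eps>0$. There is a bounded set $\Om'\subset\Om$ with $\mes(\Om\setminus\Om')<\eps$, all of whose components are finite.
\end{lem}

\begin{proof}
We use the theorem of Connes, Feldman and Weiss \cite{CFW81}: the orbit equivalence relation of a nonsingular action of a countable amenable group is, off an invariant null set, an increasing union of Borel equivalence relations $R_k$ with finite classes. Apply it to $\Gamma$ acting on $\R^d$.

We may assume that $\Om$ is bounded and avoids the null set. Each $x\in\Om$ then shares a vertex with only finitely many points of $\Om$. Let $\Om_k$ consist of those $x$ that are $R_k$-equivalent to all of these points. The sets $\Om_k$ increase to $\Om$, and their components are finite.
\end{proof}

\section{Independent lattices: Approximate matchings}\label{secMatch}

In Sections \ref{secMatch}--\ref{secLevels} the lattices are pairwise independent. We think of an integer-valued function $g$ on $V$ as a number of slots at each vertex, and look for a large set $\Om$ with $\deg_\Om\le g$.

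\subsection{Fractional matchings}
Let $\iota(x)=(\pi_1x,\dots,\pi_Nx)$, and let $H$ be the closure of $\iota(\R^d)$ in $T_1\times\dots\times T_N$. Give $H$ its Haar probability measure, and let $\rho_i:H\to T_i$ be the coordinate maps. By hypothesis $(\rho_i,\rho_j)$ maps $H$ onto $T_i\times T_j$ for $i\ne j$. So the $\rho_i$ are uniformly distributed and pairwise independent.

For $v\in T_i$ let $\sigma_v$ be the Haar probability measure on the fibre $\rho_i^{-1}(v)$. Under $\sigma_v$, each $\rho_j$ with $j\ne i$ is uniformly distributed. For $w\in L^1(H)$ define
\[
w^\flat(v)=\frac1{\al_i}\int w\,d\sigma_v,\qquad v\in T_i,
\]
so that $\int_{T_i}w^\flat=\int_Hw$. For a nonnegative $g\in L^1(V)$ put
\[
\nu(g)=\sup\Big\{\int_Hw:\ w\ge0,\ w^\flat\le g\text{ a.e.}\Big\}.
\]
The functional $\nu$ is monotone and positively homogeneous, and $\nu(g)\le\int_{T_i}g$ for each $i$.

Any integrable $w\ge0$ can be \emph{trimmed} to satisfy $w^\flat\le g$, by multiplying it by $\prod_i\min(1,g/w^\flat)\circ\rho_i$. Since $1-\prod a_i\le\sum(1-a_i)$ for $a_i\in[0,1]$, this gives
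\begin{equation}\label{trim}
\nu(g)\ge\int_Hw-\int_V(w^\flat-g)_+ .
\end{equation}
In particular $\nu$ is Lipschitz with respect to the $L^1$ norm. A nonnegative function $\psi$ on $\R^d$ can be trimmed in the same way, with $\pi\psi$ in place of $w^\flat$.

\begin{lem}\label{lemFlat}
Suppose that for each $i$ we have
\begin{equation}\label{flat}
\int_{T_i}g=m,\qquad \al_i\,g\ge\Big(1-\frac1N\Big)m\quad\text{on }T_i .
\end{equation}
Then $\nu(g)=m$.
\end{lem}

\begin{proof}
The function $w=\sum_i\al_i\,g\circ\rho_i-(N-1)m$ is nonnegative, and $w^\flat=g$ by pairwise independence.
\end{proof}

\subsection{Local random functions}
Attach independent random variables, uniform on $[0,1]$, to the dyadic cubes of side $2^{-n}$ in $\R^d$. Let $\xi_n(x)$ be the variable of the cube containing $x$.

\begin{definition}
A uniformly bounded sequence of jointly measurable random functions $u_n:V\to[0,\infty)$ is \emph{local} if for each vertex $v$ there is a finite subset of $v+\Gamma$, not depending on $n$, such that $u_n(v)$ is determined by the values of $\xi_n$ on this subset.
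\end{definition}

If finitely many vertices lie in distinct cosets of $\Gamma$, the values of $u_n$ at them are independent for all large $n$. Almost every pair of vertices is of this kind, so bounded convergence gives
\begin{equation}\label{lln}
\operatorname{Var}\Big(\int_{T_i}u_n\Big)\to0 .
\end{equation}

\begin{lem}\label{lemRound}
If $u_n$ is local and $\E u_n\ge g\ge0$ for all $n$, then $\liminf\E\,\nu(u_n)\ge\nu(g)$.
\end{lem}

\begin{proof}
Let $w\ge0$ satisfy $w^\flat\le g$. We must show that $\liminf\E\,\nu(u_n)\ge\int w$. By monotone convergence we may assume that $w$ is bounded and that, for some $\eta>0$, it vanishes unless $g\circ\rho_j\ge\eta$ for all $j$.

Let $r_n=u_n/\E u_n$ on $\{g\ge\eta\}$, and $r_n=1$ elsewhere. This is a local sequence with $\E r_n=1$ and $r_nw^\flat\le u_n$. Put $w_n=w\prod_jr_n\circ\rho_j$. Then $w_n^\flat=r_nY_n$, where
\[
Y_n(v)=\frac1{\al_i}\int w\prod_{j\ne i}r_n\circ\rho_j\;d\sigma_v,\qquad v\in T_i .
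\]
The quantity $\E\int_{T_i}|Y_n-w^\flat|^2$ is the integral, with respect to $\al_i^{-2}\,d\sigma_v(h)\,d\sigma_v(h')\,dv$, of
\begin{equation}\label{cov}
w(h)w(h')\,\E\Big[\Big(\prod_{j\ne i}r_n(\rho_jh)-1\Big)\Big(\prod_{j\ne i}r_n(\rho_jh')-1\Big)\Big].
\end{equation}
Under this measure, normalized, any two of the $2(N-1)$ vertices $\rho_jh,\rho_jh'$ $(j\ne i)$ are independent and uniform. So almost surely all of them lie in distinct cosets of $\Gamma$, and then \eqref{cov} vanishes for large $n$.

By bounded convergence, $\E\int_V|w_n^\flat-r_nw^\flat|\to0$. Hence $\E\int_V(w_n^\flat-u_n)_+\to0$, and $\E\int_Hw_n=\E\int_{T_1}w_n^\flat\to\int_Hw$. Now apply \eqref{trim}.
\end{proof}

\subsection{The nibble}
Next we convert fractional matchings into subsets of $\R^d$.

\begin{lem}\label{lemNibble}
Let $g:V\to\{0,1,\dots,M\}$ and $\eps>0$. There is a bounded set $\Om$, disjoint from any given bounded set, such that $\deg_\Om\le g$ everywhere and $\mes\Om\ge\nu(g)-\eps$.
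\end{lem}

\begin{proof}
For $w\in C(H)$ and a cube $Q$, let $\psi_Q=(w\circ\iota)\1_Q/\mes Q$. We claim that $\pi\psi_Q\to w^\flat$ uniformly as the side of $Q$ tends to infinity, wherever $Q$ is located. It is enough to check this for a character, $w(\iota x)=e^{2\pi\sqrt{-1}\langle\zeta,x\rangle}$. If $\zeta\in\Lam_i^*$, then $w$ is constant on the fibres of $\rho_i$, and on $T_i$ both the limit and $w^\flat$ equal this constant divided by $\al_i$. Otherwise both are zero on $T_i$. This proves the claim.

Approximating a fractional matching in $L^1(H)$ by a nonnegative continuous function, and trimming $\psi_Q$, we obtain the following. There is $\psi\ge0$, supported in a cube as far away as we wish, with $\pi\psi\le g$ everywhere and with $\int\psi$ as close to $\nu(g)$ as we wish.

Fix $0<\kappa<1$, put $\del=\kappa/(4NM)$, and suppose that $m:=\nu(g)\ge\kappa$. Choose $\psi$ with $\int\psi\ge(1-\kappa/4)m$. Select a point $x$ if $\xi_n(x)<\del\psi(x)$, and let $\Om_n$ be the set of selected points which share no vertex with another selected point. Then $\deg_{\Om_n}\le\min(1,g)$. For large $n$, distinct points on a common vertex lie in distinct dyadic cubes. So by the union bound,
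\[
\E\mes\Om_n\ge\del(1-NM\del)\int\psi\ge\del(1-\kappa/2)m .
\]
The sequence $u_n=g-\deg_{\Om_n}$ is local, and $\E u_n\ge(1-\del)g$. Lemma \ref{lemRound} gives
\[
\liminf\E\big[\mes\Om_n+(1-\kappa)\nu(u_n)\big]\ge(1-\kappa)m+\del\kappa m/2 .
\]
So for some $n$ and some outcome, the expression in brackets is at least $(1-\kappa)m+\del\kappa^2/4$.

Now start with $\Om=\emptyset$. As long as $\nu(g-\deg_\Om)\ge\kappa$, apply the last paragraph to $g-\deg_\Om$ and add the resulting set to $\Om$, choosing it disjoint from $\Om$ and from the given bounded set. Each step increases
\[
\mes\Om+(1-\kappa)\nu(g-\deg_\Om)
\]
by at least $\del\kappa^2/4$. This quantity starts at $(1-\kappa)\nu(g)$ and never exceeds $\int_{T_1}g$. Hence the process stops, and then $\mes\Om\ge(1-\kappa)\nu(g)-\kappa$. Take $\kappa$ small.
\end{proof}

We will use these results in the following combined form.

\begin{lem}\label{lemMatch}
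For each $c$ in a finite set, let $u_n^c$ be a local, integer-valued sequence whose mean $g^c$ does not depend on $n$ and satisfies \eqref{flat} with $m=m_c$. Let $\eta>0$. With probability tending to one, there are disjoint bounded sets $\Om_c$, avoiding any given bounded set, such that $\deg_{\Om_c}\le u_n^c$ and $|\mes\Om_c-m_c|<\eta$.
\end{lem}

\begin{proof}
By Lemmas \ref{lemFlat} and \ref{lemRound}, the nonnegative random variable $\int_{T_1}u_n^c-\nu(u_n^c)$ has mean tending to zero. By \eqref{lln}, both of its terms tend to $m_c$ in probability. Apply Lemma \ref{lemNibble} to each $c$ in turn, and note that $\mes\Om_c\le\int_{T_1}u_n^c$.
\end{proof}

\section{Independent lattices: Constructing a tiling function with minimal support}\label{secMain}

\subsection{Schemes}
We first describe the values of the function, without reference to their location. Let $\T=\R/\Z$.

\begin{definition}
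A \emph{scheme} consists of the following data:
\begin{itemize}
\item a vector $\gam\in\R^r$;
\item a finite set $S$ of \emph{kinds}, and for each $s\in S$ a mass $\mu_s\ge0$ and a measurable function $F_s:\T\to[0,1]$;
\item for each $i$, a finite family $\mathcal P_i$ of \emph{patterns}. A pattern $P$ is a nonempty finite multiset in $S\times\Z^r$, equipped with a weight $a_P:\T\to[0,\infty)$ which is piecewise linear with finitely many pieces (jumps are allowed).
\end{itemize}
We regard the families $\mathcal P_i$ as disjoint, and require for every $i$ that
\begin{gather}
\sum_{P\in\mathcal P_i}\int_\T a_P=\al_i,\label{S1}\\
\sum_{P\in\mathcal P_i}\ \sum_{z:\,(s,z)\in P}a_P(t-z\cdot\gam)=\mu_s\quad\text{a.e., for each }s\in S,\label{S2}\\
\sum_{(s,z)\in P}F_s(t+z\cdot\gam)=p_i\quad\text{whenever }P\in\mathcal P_i,\ a_P(t)>0 .\label{S3}
\end{gather}
Sums over $P$ are taken with multiplicity. The \emph{mass} of the scheme is $\mu=\sum_s\mu_s$.
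\end{definition}

One should think of $t+z\cdot\gam$ as the \emph{label} of the element $(s,z)$. Condition \eqref{S2} says that if $(P,t)$ is distributed with density $a_P(t)$, then the labels of kind $s$ are uniformly distributed, with a total mass that is the same for all $i$. Multiplying \eqref{S2} by $F_s$, integrating and summing over $s$, we get
\begin{equation}\label{mean}
\sum_s\mu_s\int_\T F_s=\al_ip_i .
\end{equation}

\begin{lem}\label{lemScheme}
In the notation of Theorem \ref{thmMain}, there is a scheme of mass $\al+\be$ for the levels $p_i=\al/\al_i$.
\end{lem}

\begin{proof}
Let $\gam=(p_1,\dots,p_N)$, and let $e_1,\dots,e_N$ be the standard basis of $\Z^N$. Write $\{t\}$ for the fractional part. There are three kinds, $+$, $-$ and $*$, with
\[
F_+(t)=\{t\},\quad F_-(t)=1-\{t\},\quad F_*(t)=1,\qquad \mu_+=\mu_-=\be,\quad\mu_*=\al-\be .
\]

Suppose that $p_i$ is an integer. We take two patterns. One consists of $p_i$ copies of each of $(+,0)$ and $(-,0)$, and has constant weight $\be/p_i$. The other consists of $p_i$ copies of $(*,0)$, and has constant weight $(\al-\be)/p_i$. Conditions \eqref{S1}--\eqref{S3} are immediate.

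Otherwise $\al_i\le\be<\al$ and $\theta:=p_i-1>0$. For $t\in[0,1)$, cut the interval $[t,t+p_i]$ at the integers. This gives two end pieces, of lengths $F_-(t)$ and $F_+(t+p_i)$, and one unit interval for each integer $m$ with $t-m\in[-\theta,0)$. Choose $U$ uniformly in $[0,1)$, and for each such $m$ let $k_m$ be the integer with
\[
t-m+k_m\theta\in[U,U+\theta).
\]
Independently, toss a coin with success probability $\kappa=(\be-\al_i)/(\al-\al_i)$. Form the pattern consisting of $(-,0)$, $(+,e_i)$ and, for each $m$,
\[
(+,k_me_i)\text{ and }(-,k_me_i)\ \text{ on success},\qquad(*,k_me_i)\ \text{ on failure}.
\]
Let $a_P(t)$ be $\al_i$ times the probability of obtaining $P$. Only finitely many patterns occur. Each corresponds to a finite union of polygons in the $(t,U)$-square, so its weight is piecewise linear. Condition \eqref{S1} is clear, and \eqref{S3} holds since $F_++F_-=F_*=1$.

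It remains to check \eqref{S2}. The labels $t$ and $t+p_i$ of the end pieces are uniformly distributed, each with mass $\al_i$. As $(t,m)$ varies, $t-m$ runs once through $[-\theta,0)$. So for fixed $U$, the point $t-m+k_m\theta$ runs once through $[U,U+\theta)$, preserving measure. This point is congruent modulo $1$ to the label $t+k_mp_i$. After averaging over $U$, these labels are therefore uniformly distributed on $\T$, with mass $\al_i\theta=\al-\al_i$. Thus each of the kinds $\pm$ has mass $\al_i+\kappa(\al-\al_i)=\be$, and the kind $*$ has mass $(1-\kappa)(\al-\al_i)=\al-\be$.
\end{proof}

The existence part of Theorem \ref{thmMain} now follows from the next result, whose proof occupies the rest of the section.

\begin{prop}\label{propReal}
Given a scheme of mass $\mu$, there is a measurable $f:\R^d\to[0,1]$ satisfying \eqref{tile} with $\mes(\supp f)\le\mu$.
\end{prop}

\subsection{Configurations}
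Let $\mathcal I$ be a partition of $\T$ into finitely many arcs of positive length. A \emph{colour} is a triple $(s,z,I)\in S\times\Z^r\times\mathcal I$. A \emph{type} for $T_i$ is a triple $(P,y,I)\in\mathcal P_i\times\Z^r\times\mathcal I$. We call $z$ and $y$ \emph{positions}. The type $(P,y,I)$ has one \emph{slot} of colour $(s,y+z,I)$ for each element $(s,z)$ of $P$.

\begin{definition}
A \emph{configuration} consists of a partition $\mathcal I$, a bounded set $\Om$ with finite components, a colouring of $\Om$, and an assignment of types to some of the vertices. The other vertices are \emph{blank} and have no slots. Only finitely many colours and types are used, and no vertex may contain more points of a given colour than it has slots of that colour. The slots in excess are \emph{empty}.
\end{definition}

The arc $I$ is constant on each component, other than a lone blank vertex. A vertex, slot or point with position $y$ and arc $I$ stands for the label $b+y\cdot\gam$, with $b$ uniform in $I$. This label has density $\varphi_{y,I}(t)=\1_I(t-y\cdot\gam)/|I|$. The total label densities of the vertices with pattern $P$, and of the points of kind $s$, are
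\begin{align*}
A_P&=\sum_{y,I}\mes\{\text{vertices of type }(P,y,I)\}\,\varphi_{y,I},\\
D_s&=\sum_{z,I}\mes\{\text{points of colour }(s,z,I)\}\,\varphi_{z,I}.
\end{align*}
We say that the configuration is \emph{$\eps$-good} if for all $P$ and $s$,
\begin{equation}\label{good}
A_P\le a_P,\qquad D_s\ge(1-\eps)\mu_s\qquad\text{a.e.}
\end{equation}

Suppose this is the case. The slots of kind $s$ on $T_i$ have label density
\[
\sum_{P\in\mathcal P_i}\sum_{z:\,(s,z)\in P}A_P(t-z\cdot\gam)\le\mu_s ,
\]
and the filled ones account for $D_s$. We conclude that:
\begin{enumerate}
\item[(a)] $(1-\eps)\mu\le\mes\Om\le\mu$;
\item[(b)] the empty slots of kind $s$ on $T_i$ have label density at most $\eps\mu_s$;
\item[(c)] the blank vertices of $T_i$ have measure at most $\eps\mu$.
\end{enumerate}
For (c), note that this measure is $\sum_{P\in\mathcal P_i}\int(a_P-A_P)\le\sum_{P\in\mathcal P_i}|P|\int(a_P-A_P)\le\mu-\mes\Om$.

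\subsection{Improving a configuration}
The next lemma is the heart of the proof. We free a small random fraction of the components. This spreads the empty slots evenly enough for Lemma \ref{lemMatch} to fill almost all of them.

\begin{lem}\label{lemStep}
There is a constant $C$, depending only on the scheme, with the following property. Let $\eps,\eps'\in(0,1]$. For any $\eps$-good configuration, with set $\Om$, there is an $\eps'$-good configuration whose set $\Om'$ satisfies $\mes(\Om'\setminus\Om)\le C\eps$.
\end{lem}

\begin{proof}
Put $C_0=1+\mu/\al_N$ and $\del=\min\{1,N(1+C_0)\eps\}$. Let $\ell$ be the total number of elements in all the patterns. Choose $\eta>0$ so that $\eta|S|\le\eps$, and so that $(3+2\ell)\eta\le\eps'\mu_s/2$ whenever $\mu_s>0$.

\emph{Step 1: New types and colours.}
Let $B$ be a cube in $\Z^r$. Let $B'$ be the set of $z$ such that $z-z_0\in B$ for every element $(s,z_0)$ of every pattern. Let $B''$ be the set of $q\in B$ such that translation by $q$ takes the positions of all the types in use into $B$, and those of all the colours in use into $B'$. We take $B$ so large that
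\[
(1-\eps'/2)|B|\le|B'|\le|B|,\qquad|B''|\ge(1-\eps)|B| .
\]
Choose a partition $\mathcal J$ of $\T$ into finitely many arcs, in the interior of each of which all the functions $b\mapsto a_P(b+y\cdot\gam)$, $y\in B$, oscillate by at most $\eta$. Write $\omega_J=|J|/|B|$.

The new types are $\tau=(P,y,J)$ with $y\in B$, and the new colours are $c=(s,z,J)$ with $z\in B'$, where $J\in\mathcal J$. Slots with position outside $B'$ will stay empty. The \emph{target measure} of $\tau$ is
\[
a(\tau)=\frac1{|B|}\int_Ja_P(b+y\cdot\gam)\,db .
\]
By \eqref{S1}, the targets for $T_i$ add up to $\al_i$. By \eqref{S2}, if each type occupies its target measure, then the slots of colour $c$ on any $T_i$ have total measure $\mu_c:=\mu_s\omega_J$.

\emph{Step 2: Random relabelling.}
All the random choices for a component of $\Om$ are made by means of the variable $\xi_n$ at its base point, which we split into as many independent variables as needed.

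For a component with arc $I$, choose $b\in I$ and $q\in B$ uniformly, and toss a coin with success probability $1-\del$. On success, and if $q\in B''$, we \emph{keep} the component. This means that we add $q$ to all its positions, and replace $I$ by the arc $J$ containing $b-q\cdot\gam$. Otherwise we delete its points and \emph{free} its vertices. Blank vertices are always freed.

A vertex of old type $(P,y_0,I)$ is kept with new type $\tau=(P,y,J)$ only if $q=y-y_0$ and $b\in J+q\cdot\gam$. The probability that it is so kept is at most
\[
\frac{1-\del}{|B|}\int_J\varphi_{y_0,I}(b+y\cdot\gam)\,db .
\]
So by \eqref{good}, the expected measure $k(\tau)$ of the kept vertices of type $\tau$ satisfies
\begin{equation}\label{kept}
k(\tau)\le(1-\del)a(\tau).
\end{equation}
By the same computation and (b), the expected measure $e_{i,c}$ of the empty slots of colour $c$ at the kept vertices of $T_i$ satisfies
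\begin{equation}\label{empty}
e_{i,c}\le\eps\mu_c .
\end{equation}

Let $\Delta_i$ be the expected measure of the freed vertices of $T_i$. It equals the sum of $a(\tau)-k(\tau)$ over the types for $T_i$. Give each freed vertex of $T_i$ the type $\tau$ with probability $(a(\tau)-k(\tau))/\Delta_i$, independently of the earlier choices for its component. Now every type $\tau$ has expected measure exactly $a(\tau)$.

\emph{Step 3: The empty slots.}
Let $u_n^c(v)$ be the number of empty slots of colour $c$ at $v$ after the relabelling. This is a local sequence, and its mean $g^c$ does not depend on $n$. We check \eqref{flat}. First,
\[
\int_{T_i}g^c=m_c:=\mu_c-\E\mes\{\text{kept points of colour }c\},
\]
which is the same for all $i$. If $\del=1$ then nothing is kept, $g^c$ is constant on each $T_i$, and we are done. So let $\del<1$.

Write $m_c=e_{i,c}+e'_{i,c}$, where $e'_{i,c}$ is the contribution of the freed vertices of $T_i$. By \eqref{kept} we have $e'_{i,c}\ge\del\mu_c$, so \eqref{empty} gives $e'_{i,c}\ge m_c\del/(\del+\eps)$. Every vertex is freed with probability at least $\del$, so $g^c\ge\del e'_{i,c}/\Delta_i$ on $T_i$. A nonblank vertex is freed with probability at most $\del+\eps$, so (c) gives $\Delta_i\le(\del+C_0\eps)\al_i$. Together these estimates yield
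\[
\al_ig^c\ge\frac{\del}{\del+C_0\eps}\cdot\frac{\del}{\del+\eps}\,m_c\ge\Big(1-\frac{(1+C_0)\eps}{\del}\Big)m_c=\Big(1-\frac1N\Big)m_c\quad\text{on }T_i .
\]

\emph{Step 4: Filling the slots.}
By \eqref{lln} and Lemma \ref{lemMatch}, we can fix $n$ and an outcome such that:
\begin{itemize}
\item each type $\tau=(P,y,J)$ occupies measure within $\eta\omega_J$ of $a(\tau)$;
\item the kept points of each colour $c=(s,z,J)$ have measure within $\eta\omega_J$ of its expectation;
\item there are disjoint bounded sets $\Om_c$ outside $\Om$, with $\deg_{\Om_c}\le u_n^c$ and with measure within $\eta\omega_J$ of $m_c$.
\end{itemize}
Add each $\Om_c$ to the kept points and give it the colour $c$. This colour now has measure at least $(\mu_s-2\eta)\omega_J$. By (a), the expected measure of all the kept points is at least $(1-\del-2\eps)\mu$. So the added points have total measure at most
\begin{equation}\label{added}
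\sum_cm_c+\eta|S|\le(\del+2\eps)\mu+\eps\le C\eps .
\end{equation}

\emph{Step 5: Final adjustments.}
For each type $(P,y,J)$, make blank a set of its vertices of measure at most $2\eta\omega_J$, so that the remaining ones have measure at most
\[
\omega_J\cdot\operatorname*{ess\,inf}_{b\in J}a_P(b+y\cdot\gam).
\]
Delete the points lying on the vertices made blank. Each colour $(s,z,J)$ thereby loses measure at most $2\ell\eta\omega_J$. Then use Lemma \ref{lemFinite} to delete a further set of points, of measure less than $\eta\min_J\omega_J$, so that all components become finite.

We have obtained a configuration. For a given $t$, each $y\in B$ contributes at most $a_P(t)/|B|$ to the new density $A_P(t)$, so $A_P\le a_P$ a.e. Similarly, if $\mu_s>0$ then
\[
D_s\ge\frac{|B'|}{|B|}\big(\mu_s-(3+2\ell)\eta\big)\ge(1-\eps')\mu_s .
\]
So the configuration is $\eps'$-good, and \eqref{added} bounds $\mes(\Om'\setminus\Om)$.
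\end{proof}

\subsection{Proof of Proposition \ref{propReal}}
The configuration with no points and all vertices blank is $1$-good. Starting from it, Lemma \ref{lemStep} produces $2^{-k}$-good configurations whose sets $\Om_k$ satisfy $\mes(\Om_{k+1}\setminus\Om_k)\le C2^{-k}$. By (a), the set $W_k=\bigcup_{j\ge k}\Om_j$ has measure at most $\mu+2C\cdot2^{-k}$.

Define $f_k$ to be $\int F_s\,\varphi_{z,I}$ at the points of $\Om_k$ of colour $(s,z,I)$, and zero outside $\Om_k$. If a type $(P,y,I)$ occupies positive measure, then \eqref{good} forces $a_P(b+y\cdot\gam)>0$ for a.e.\ $b\in I$. By \eqref{S3}, the values associated with its slots then add up to $p_i$. Hence $\pi f_k\le p_i$ a.e.\ on $T_i$. On the other hand, \eqref{good} and \eqref{mean} give
\[
\int_{T_i}\pi f_k=\sum_s\int_\T D_sF_s\ge(1-2^{-k})\al_ip_i .
\]
So $\pi f_k\to p_i$ in $L^1(T_i)$.

The functions $f_k$ take values in $[0,1]$ and are supported in $W_0$, a set of finite measure. Let $f$ be a weak limit of a subsequence in $L^2(W_0)$. Then $0\le f\le1$, and $f$ vanishes a.e.\ outside each $W_k$, so $\mes(\supp f)\le\mu$. For every bounded measurable $\phi$ on $T_i$ we have, along the subsequence,
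\[
\int_{T_i}\phi\,\pi f=\int f\cdot(\phi\circ\pi_i)=\lim\int_{T_i}\phi\,\pi f_k=p_i\int_{T_i}\phi .
\]
Thus $f$ satisfies \eqref{tile}. \qed

\section{Independent lattices: Arbitrary tiling levels}\label{secLevels}

In this section we prove Theorem \ref{thmPlan} and the upper bound in Theorem \ref{thmLevels}.

\subsection{}
When the values are unrestricted, errors on a small set can be repaired cheaply. The idea of pushing the error into smaller and smaller sets is taken from \cite[Section 4]{EL23}. Here we choose these sets at random.

\begin{lem}\label{lemRepair}
Let $e$ be a measurable function on $V$, and $\eps>0$. There is a measurable $g$ on $\R^d$ such that $\pi g=e$ a.e.\ and $\mes(\supp g)\le\mes(\supp e)+\eps$.
\end{lem}

\begin{proof}
We first find $g$ with $\mes(\supp g)\le\mes(\supp e)$ such that $\mes\{\pi g\ne e\}$ is arbitrarily small. By linearity we may assume that $e$ is supported on one $T_i$.

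Each $\Lam_i\cap\Lam_j$, $j\ne i$, has rank less than $d$, since otherwise $\Lam_i+\Lam_j$ would be discrete. So there is $\lam\in\Lam_i$ with no nonzero multiple in any other $\Lam_j$. Given $0<\del<1$, choose $K$ with $(1-\del^{N-1})^K<\del$. For $j\ne i$, cut $T_j$ into finitely many cells whose diameters are less than the distances between the points $\pi_j(k\lam)$, $1\le k\le K$. Select all the cells independently with probability $\del$, and let $R_j\subset T_j$ be the union of those selected.

Call a point $x$ in the fundamental parallelepiped of $\Lam_i$ \emph{good} if there is $1\le k\le K$ with $\pi_j(x+k\lam)\in R_j$ for all $j\ne i$. Each $x$ is good with probability greater than $1-\del$. So for some outcome, the remaining points and the sets $R_j$ have total measure at most $\del\sum_j\al_j$. For each good $x$ take the least such $k$ and put $g(x+k\lam)=e(\pi_ix)$; put $g=0$ elsewhere. This function has the required properties.

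Now apply the same procedure to $e-\pi g$, and so on. We obtain $g_1,g_2,\dots$ with $\sum\mes(\supp g_k)\le\mes(\supp e)+\eps$, such that $\pi(g_1+\dots+g_k)=e$ outside a set whose measure tends to zero. For almost every vertex $v$ there are only finitely many pairs $(k,x)$ with $x\in v$ and $g_k(x)\ne0$. Hence $g=\sum g_k$ is well defined a.e., and $\pi g=e$ a.e.
\end{proof}

\subsection{Proof of Theorem \ref{thmPlan}}
Let $\mu$ be a plan. We regard its atoms $c\in\C$ as colours. Take integers $L\ge2$ and $M\ge\max\{1,L\mu(\C)/\al_N\}$. Using $\xi_n$ at its representative, give each vertex of $T_i$ a random multiset of slots, as follows:
\begin{itemize}
\item a multiset $P$ from the $i$th family, with probability $(1-1/L)a_P/\al_i$;
\item $M$ copies of $c$, with probability $r_c/(M\al_i)$, where
\[
r_c=\mu(\{c\})-(1-1/L)\sum_Pa_P\,\del_P(\{c\})\ge0;
\]
\item otherwise, no slots.
\end{itemize}
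The choice of $M$ ensures that the first two cases have total probability at most one. The expected number of slots of colour $c$ is the constant $\mu(\{c\})/\al_i$, so \eqref{flat} holds with $m_c=\mu(\{c\})$.

By \eqref{lln} and Lemma \ref{lemMatch}, for some $n$ and some outcome we obtain sets $\Om_c$, of total measure at most $\mu(\C)+1/L$, with the following property. Outside a set of measure $O(1/L)$, every vertex falls under the first case and has all its slots filled. So $f_0=\sum_cc\,\1_{\Om_c}$ satisfies $\pi f_0=p_i$ on $T_i$ outside this set. Lemma \ref{lemRepair} corrects $f_0$ to a solution of \eqref{tile} with $\mes(\supp f)\le\mu(\C)+O(1/L)$.

Conversely, let $f$ satisfy \eqref{tile}, with $\Om=\supp f$ of finite measure, and let $\eps>0$. By Lemma \ref{lemFinite} there is $\Om'\subset\Om$ with $\mes(\Om\setminus\Om')<\eps$, whose components are finite and have only finitely many shapes. Call $v\in T_i$ \emph{complete} if $v\cap\Om\subset\Om'$ and $\pi f(v)=p_i$. The other vertices of $T_i$ have measure less than $\eps$.

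Sort the components of $\Om'$ that contain points into finitely many classes, according to their shape and to which of their vertices are complete. Pick one component in each class, and copy the values of $f$ from it to the rest of the class by translation. We get a function $f'$ on $\Om'$ with finitely many values, such that $\pi f'=p_i$ at every complete vertex of $T_i$.

Let $\mu$ be the distribution of $f'$ on $\Om'$, plus a mass $\eps$ at each $p_i$. This is a plan: on $T_i$ we use the multisets of values of $f'$ at the complete vertices, and the singleton $\{p_i\}$ for the other vertices. Since $\mu(\C)\le\mes\Om+N\eps$, the theorem follows. \qed

\subsection{The upper bound in Theorem \ref{thmLevels}}
Let $p=(p_1,\dots,p_N)$ and $B=\{1,\dots,L\}^N$. Consider the measure
\[
\mu=(\al_1-\al_2)\del_{p_1}+\frac{\al_2}{|B|}\sum_{z\in B}\big(\del_{z\cdot p}+\del_{-z\cdot p}\big)+\frac{\al_2}{L}\sum_i\del_{p_i}.
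\]
For the $i$th family take the pairs $\{-z\cdot p,\ (z+e_i)\cdot p\}$ with $z,z+e_i\in B$, each of weight $\min(\al_i,\al_2)/|B|$. Add the singleton $\{p_i\}$ with the remaining weight, which is $\al_1-\al_2+\al_2/L$ for $i=1$ and $\al_i/L$ for $i\ge2$. This shows that $\mu$ is a plan. Its mass is $\al_1+\al_2+N\al_2/L$, so the bound follows from Theorem \ref{thmPlan}. \qed

\section{Lower bounds for the measure of the support}\label{secLower}

The arguments here involve just two of the lattices, which need not be independent. We use the method of leaves removal from \cite[Section 7]{EL23}. The next lemma, for $d=1$, is due to Etkind and Lev \cite[Theorem 2.3]{EL23}.

\begin{lem}\label{lemLower}
Let $f$ tile with two lattices $\Lam_1,\Lam_2\subset\R^d$ at nonzero levels $p_1,p_2$. If $p_1/p_2$ is not a positive rational number, then $\mes(\supp f)\ge\al_1+\al_2$.
\end{lem}

\begin{proof}
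We may assume that $\Om=\supp f$ has finite measure. Consider the bipartite multigraph on $T_1\sqcup T_2$ in which each $x\in\Om$ is an edge joining $\pi_1x$ to $\pi_2x$. After an invariant null set is discarded, all degrees are finite and the tiling equations hold at all vertices. A finite component with $m$ vertices in $T_1$ and $n$ in $T_2$ would give $mp_1=np_2$. So all components are infinite.

Delete all the leaves together with their edges, and repeat this countably many times. After any finite number of steps the components are still infinite. So each deleted edge is incident with exactly one of the leaves deleted with it, and each step removes vertices and edges of equal measure. Let $V_\infty$ and $E_\infty$ be the sets of vertices and edges that are never deleted. Then
\begin{equation}\label{euler}
\mes E_\infty-\mes V_\infty=\mes\Om-\al_1-\al_2 .
\end{equation}
The degree of a vertex in $V_\infty$ eventually stabilizes, necessarily at a value of at least two. The integral of these final degrees is $2\mes E_\infty$, so the left side of \eqref{euler} is nonnegative.
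\end{proof}

This gives the lower bound in Theorem \ref{thmLevels}. It also completes the proof of Theorem \ref{thmMain}, and hence of Theorem \ref{thmLine} and Corollary \ref{corFD}. Indeed, if $\al/\be$ is irrational we apply the lemma to lattices of volumes $\al$ and $\be$, whose levels are in the ratio $\be/\al$. If $\be=0$, it is enough to note that the support must meet almost every coset of $\Lam_1$.

\begin{proof}[Proof of Theorem \ref{thmStrict}]
By Lemma \ref{lemLower} we need only rule out $\mes\Om=\al_1+\al_2$. In this case \eqref{euler} shows that, after discarding another invariant null set, every vertex of $V_\infty$ meets exactly two edges of $E_\infty$. Let $\sigma_i$ be the involution of $E_\infty$ which swaps the two edges at each vertex in $T_i$. It is piecewise a translation, so it preserves measure.

Let $M=\{ap_1-bp_2:a,b\in\Z,\ a,b\ge0\}$. By induction on the time of deletion, an edge deleted with a leaf in $T_1$ has its value in $p_1+M$, and an edge deleted with a leaf in $T_2$ has its value in $p_2-M$. Hence on $E_\infty$ we have
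\[
f+f\circ\sigma_1\in p_1+M,\qquad f+f\circ\sigma_2\in p_2-M .
\]
Since $p_1/p_2$ is not a positive real number, there is a real-linear functional $\Phi$ on $\C$ with $\Phi(p_1)>0>\Phi(p_2)$. Then $\Phi\ge0$ on $M$. So the bounded function $\phi=\arctan\Phi(f)$ satisfies
\[
\phi+\phi\circ\sigma_1>0>\phi+\phi\circ\sigma_2\quad\text{on }E_\infty .
\]
Both sums have the same integral, so $E_\infty$ is null. Thus $f$ takes values in $\Z p_1+\Z p_2$ a.e. It follows that all the levels lie in this group, contrary to the hypothesis.
\end{proof}

\section{Simultaneous tiling by arbitrary lattices}\label{secAll}

\subsection{Proof of Theorem \ref{thmAll}}
We adapt the standard bound on the support of an extreme solution of a linear program. Let $Q$ be a large cube, and let $\mathcal K$ be the set of nonnegative functions supported in $Q$ that satisfy \eqref{tile} with $p_i=1/\al_i$. It contains the convolution of the normalized indicators of fundamental parallelepipeds. It is also convex, closed and bounded in $L^2(Q)$, so it has an extreme point $f$.

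Suppose that $\mes(\supp f)>\sum\al_i$. By Lemma \ref{lemFinite} there are $\eta>0$ and a set $\Om\subset\{f\ge\eta\}$ with finite components and $\mes\Om>\sum\al_i$. In the notation of Section \ref{secPre},
\[
\sum_Z|Z|\mes X_Z=\mes\Om>\sum_i\al_i\ge\sum_Z\sum_i|\pi_i(Z)|\mes X_Z .
\]
So some shape $Z$ with $\mes X_Z>0$ has more points than vertices. By linear algebra there is a nonzero real function on $Z$, bounded in modulus by $\eta$, whose sum over every vertex is zero. Copy it to all the components of shape $Z$, and call the result $h$. Then $f\pm h\in\mathcal K$, which contradicts the choice of $f$.

For the second assertion we use a family of lattices which appears, for a different purpose, in \cite[Section 2.3]{KP22}. Let $q=N-1$ be prime and $\Lam_0=q\Z^2\times\Z^{d-2}$. There are exactly $N$ lattices strictly between $\Lam_0$ and $\Z^d$, each of volume $q$. Their duals correspond to the lines in $\Lam_0^*/\Z^d\cong(\Z/q\Z)^2$, so they cover $\Lam_0^*$.

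An integrable function tiles with a lattice if and only if its Fourier transform vanishes at the nonzero points of the dual lattice. So a function with nonzero integral that tiles with all $N$ lattices also tiles with $\Lam_0$, at a nonzero level. Its support has measure at least $q^2$. Rescaling the lattices to volume one gives the result. \qed

\subsection{Proof of Proposition \ref{propEx}}
Normalize $\int f=1$. As in \cite[Section 8]{EL23}, we pass to the functions $g(k)=f(x+k)$ on $\Z$. For a.e.\ $x$, the sum of $g$ over each residue class modulo $n$ is $1/n$, for $n=7,5,4,3$. It suffices to show that $|\supp g|\ge13$, and then to integrate over $x\in[0,1)$.

Suppose that $|\supp g|\le12$. View the points of $\supp g$ as the edges of a bipartite multigraph whose $12$ vertices are the classes modulo $7$ and modulo $5$. A component with $a$ and $b$ vertices on the two sides satisfies $a/7=b/5$, so the graph is connected. It therefore has at most one cycle, of length at most $10$.

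Let $G=\frac1{35}\Z$. Removing leaves shows that the values of $g$ off the cycle lie in $G$. Those on the cycle are then congruent modulo $G$ to $t$ and $-t$ alternately, for some $t\in\C$ (take $t=0$ if there is no cycle). Give the edges of the cycle the corresponding signs, and let $k_j$ be the sum of the signs in the class $j$ modulo $4$. Then $k_jt\equiv\frac14\pmod G$, so no $k_j$ is zero, while $\sum k_j=0$.

Choose $k_j>0>k_l$. Then $(k_j-k_l)t\in G$ and $k_j-k_l\le10$, so $t$ generates a subgroup of $\C/G$ of order at most $10$. This subgroup contains $\frac14$, and by summing over a class modulo $3$ we see that it also contains $\frac13$. These elements have orders $4$ and $3$, so the order of the subgroup is divisible by $12$, a contradiction. \qed

\end{document}
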